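\documentclass{tac}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}

\title{On the axioms for exactness in toposes and quasitoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exactness condition, adhesive category, quasitopos, arithmetic universe, embedding theorem}
\copyrightyear{2026}
\amsclass{18A30, 18B15, 18B25, 03G30}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\R}{\mathscr R}
\newcommand{\T}{\mathscr T}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\HOA}{\mathsf{HOA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\sh}{\mathbf a}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\Gl{Gl}
\DeclareMathOperator\List{List}
\DeclareMathOperator\Con{Con}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
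\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\maketitle

\begin{abstract}
Regular, extensive and adhesive categories are defined by finitely many axioms, which capture how finite limits interact with certain colimits in a topos. We determine which finitary kinds of colimit admit such a list of axioms, for toposes or for quasitoposes: they are exactly those computed in sets by zigzags of bounded length. For pushouts, this shows that one cannot go beyond monomorphisms. We also prove two embedding theorems which apply when there is no finite list. In particular, a pretopos with list objects embeds fully in an elementary topos, preserving all finite limits and finite colimits, just when it satisfies induction along every provably well-founded relation of higher-order arithmetic.
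\end{abstract}

\section{Introduction}

Several basic theorems of category theory follow one pattern. One chooses a kind of colimit, writes down a few elementary axioms relating it to finite limits, and proves that every small category satisfying them embeds fully in a topos. The embedding shows that no axiom has been forgotten. This was done for regular categories in \cite{Barr} and for adhesive categories in \cite{Lack}. Garner and Lack \cite{GL} did it for pushouts along regular monomorphisms, both for toposes and for quasitoposes, and further classes of pushouts were treated in \cite{CM}.

The theory of lex colimits \cite{lex} makes sense of exactness for any kind of colimit, and has since been used to organize the fragments of geometric logic \cite{DTY}. But it concerns Grothendieck toposes, and its general criterion for exactness, which comes from \cite{Kock}, involves infinite covering families. Freyd \cite{Freyd} found that something infinitary is unavoidable if all finite colimits are to behave as they do in $\Set$, because finite colimits characterize the natural numbers; see also \cite[1.58]{FS}. This leaves open which colimits do admit a finite list of axioms. It also leaves open what happens for \emph{elementary} toposes and quasitoposes, which are themselves defined by finitely many axioms. In this paper we answer the first question, and prove embedding theorems which address the second.

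Throughout, toposes and quasitoposes are elementary unless stated otherwise, and need not have a natural numbers object. As in \cite{lex}, we work with all finite limits rather than just pullbacks. ``Stable'' means stable under pullback.

\begin{definition}
A \emph{colimit type} consists of a finite limit sketch $\K$ (a finite graph with finitely many commutativity conditions and finite cones) and a subgraph $\D$ of $\K$. Let $\Phi$ be a set of colimit types.
\begin{enumerate}[(i)]
\item A \emph{$\Phi$-diagram} is the restriction to $\D$ of a model of $\K$, for some $(\K,\D)\in\Phi$.
\item A \emph{$\Phi$-category} is a category with finite limits and colimits of $\Phi$-diagrams. A \emph{$\Phi$-functor} preserves these, and a \emph{$\Phi$-embedding} is a fully faithful $\Phi$-functor.
\item The \emph{graph of elements} of a $\Phi$-diagram $X$ in $\Set$ is the undirected graph on $\sum_iX_i$ in which $x\in X_i$ is joined to $X_u(x)$ for each $u\colon i\to j$ in $\D$. We say that $\Phi$ is \emph{bounded} if there is a $k$ such that every connected component of every such graph has diameter at most $k$.
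\end{enumerate}
\end{definition}

Finite coproducts, unions, quotients of equivalence relations and pushouts along monomorphisms are bounded. General pushouts and coequalizers are not. Our first result, proved as Theorem~\ref{thmA}, says that boundedness is exactly what makes the pattern above possible.

\subsection*{Theorem~A}
Let $\Phi$ be a finite set of colimit types. The small $\Phi$-categories with a $\Phi$-embedding into a topos are finitely axiomatizable, in the first-order language of categories, just when $\Phi$ is bounded. The same is true with ``quasitopos'' in place of ``topos''.

\medskip

For bounded $\Phi$ the axioms are explicit, and in the topos case they are a finitary form of the criterion of \cite{Kock} and \cite[Section~6]{lex}. The substance lies in the converse. A single unbounded colimit, with no help from images, unions or coproducts, already detects enough arithmetic for G\"odel's second incompleteness theorem to apply. So no finite list of conditions, of van Kampen type or any other, can be complete. We also show that elementary toposes have the same exactness conditions as $\Set$ precisely in the bounded case. The statement may be compared with the theorem of \cite{AG} that a Datalog query is first-order just when it is bounded. The use of provable consistency to rule out finite axiomatizations is classical in proof theory \cite{KL}.

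The next result, part of Corollary~\ref{thmB}, explains the place of monomorphisms in the theory of adhesive categories.

\subsection*{Theorem~B}
Consider a stable property of morphisms which is defined by a finite limit sketch. Pushouts along the morphisms with this property admit a finite axiomatization, as in Theorem~A, just when the property implies being a monomorphism.

\medskip

The other two theorems say what replaces the finite list. By an \emph{exactness condition} we mean a statement that, in any finite diagram with specified limit cones and $\Phi$-colimit cocones, a certain arrow is invertible or two arrows are equal. In the latter case we call it \emph{equational}. The following is proved as Theorem~\ref{thmC}.

\subsection*{Theorem~C}
For any $\Phi$, a small $\Phi$-category has a $\Phi$-embedding into a quasitopos just when its $\Phi$-colimits are stable and it satisfies the equational exactness conditions which hold in every topos.

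\medskip

Toposes are harder, since sheaves no longer supply the embedding: a category may embed in an elementary topos without embedding in any Grothendieck topos. We treat all finite colimits at once, in an \emph{arithmetic universe}, that is, a pretopos with parametrized list objects \cite{Maietti,Vickers}. Every topos with a natural numbers object is one. Our last result is proved as Theorem~\ref{thmD}.

\subsection*{Theorem~D}
For a small arithmetic universe $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ embeds fully in a topos, preserving finite limits and finite colimits;
\item $\C$ satisfies all exactness conditions for finite colimits which hold in every topos;
\item $\C$ satisfies induction along each primitive recursive relation which higher-order arithmetic proves to be well-founded.
\end{enumerate}

\medskip

Thus the exactness conditions missing from the axioms for an arithmetic universe amount to a scheme of transfinite induction. The topos in (i) is the one freely generated by $\C$, and we prove fullness by realizability. This extends the fact that every map $N\to N$ in the free topos is recursive \cite{LS}. Without list objects, (ii) does not imply (i), as we show in Example~\ref{ex:poly}. We do not have an intrinsic characterization of (i) for arbitrary categories with finite limits and colimits.

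Section~\ref{sect:exact} sets up exactness conditions and proves Theorem~C. Sections~\ref{sect:bounded} and~\ref{sect:unbounded} treat bounded and unbounded colimits, and give Theorems~A and~B. The two halves of Theorem~D occupy Sections~\ref{sect:ind} and~\ref{sect:emb}.

\section{Exactness conditions}\label{sect:exact}

Call a functor \emph{exact} if it preserves finite limits and finite colimits. We shall use the following standard facts, all of which can be found in \cite{Elephant}.

\begin{enumerate}[(T1)]
\item Every quasitopos has a faithful exact functor into a topos, namely the reflection onto its coarse objects. For a Grothendieck quasitopos, this is a Grothendieck topos.
\item If $\Gamma\colon\E\to\E'$ is a finite-limit-preserving functor between toposes, then the category $\Gl(\Gamma)$ of triples $(P,I,P\to\Gamma I)$ is a topos \cite{Wraith}. Its finite limits and colimits are componentwise, and the projection to $\E$ is logical. The triples with $P\to\Gamma I$ monic are the separated objects for a local operator, and so form a quasitopos. If $\E$ and $\E'$ are Grothendieck and $\Gamma$ is accessible, then $\Gl(\Gamma)$ is Grothendieck.
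\item If $V$ is a proper subobject of $1$ in a topos, there is an exact functor to a nondegenerate Boolean topos sending $V$ to $0$: pass to the closed complement of $V$ and then to double-negation sheaves. By first slicing, any given proper subobject can be kept proper by an exact functor to a Boolean topos.
\item Let $0\colon1\to N$ and $s\colon N\to N$ be maps in a topos. If $s$ is monic and disjoint from $0$, then the least subobject of $N$ containing $0$ and closed under $s$ is a natural numbers object. If $(0,s)\colon1+N\to N$ is invertible and the coequalizer of $s$ and $1_N$ is terminal, then $N$ itself is one \cite{Freyd}.
\item A coherent sequent true in all $\Set$-models of a coherent theory is true in its models in any topos.
\end{enumerate}

\begin{definition}
An \emph{exactness condition} for $\Phi$ consists of a finite sketch, with cones and cocones, and a conclusion. Each cocone is required to be based on the image of $\D$ under a map from $\K$ to the sketch, for some $(\K,\D)\in\Phi$. The conclusion is either that a specified arrow is invertible, or, in the \emph{equational} case, that two specified arrows are equal. The condition \emph{holds} in a $\Phi$-category if every model of the sketch there satisfies the conclusion.
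\end{definition}

\begin{lemma}\label{lemma:compact}
A small $\Phi$-category $\C$ has a faithful $\Phi$-functor into a small topos just when it satisfies the equational exactness conditions which hold in every topos. It has a conservative one just when it satisfies all the exactness conditions which hold in every topos.
\end{lemma}

\proof
Faithful functors reflect equations, and conservative $\Phi$-functors are faithful, so the conditions are necessary. Conversely, let $f\ne g$ be parallel arrows of $\C$. Consider the first-order theory of a topos with constants for the objects and arrows of $\C$, with axioms saying that these form a $\Phi$-functor and that $f\neq g$. If it were inconsistent, some finite part would be. That part would give an equational condition holding in every topos and failing in $\C$. So there is a $\Phi$-functor into a small topos which separates $f$ and $g$. Now take the product over all such pairs. The second statement is proved in the same way, using the non-invertible arrows.
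\endproof

Recall that a stable collection of families in a small category with pullbacks generates a topology, and that a presheaf is a sheaf, or is separated, just when it is so for the given families. A stable colimit cocone is a stably effective-epimorphic family, since any matching family for it is in particular a cocone. The construction in the next proof is a relative form of that of concrete sheaves \cite{Dubuc}.

\begin{theorem}\label{thmC}
For a small $\Phi$-category $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ has a $\Phi$-embedding into a quasitopos;
\item $\Phi$-colimits in $\C$ are stable, and $\C$ has a faithful $\Phi$-functor into a topos;
\item $\Phi$-colimits in $\C$ are stable, and $\C$ satisfies the equational exactness conditions which hold in every topos.
\end{enumerate}
Moreover (i) and (ii) remain equivalent if ``Grothendieck'' is inserted in both.
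\end{theorem}

\proof
Lemma~\ref{lemma:compact} gives the equivalence of (ii) and (iii). Colimits in a quasitopos are stable, and fully faithful functors reflect colimits, so (i) implies (ii) by (T1).

Suppose that (ii) holds, with $U\colon\C\to\E$ faithful and $\E$ either small or Grothendieck. Give $\C$ the topology generated by the pullbacks of $\Phi$-colimit cocones. The representables $yX$ are sheaves. Since $U$ preserves pullbacks and sends the generating covers to jointly epimorphic families, each presheaf $\Gamma I=\E(U-,I)$ is a sheaf. This defines a limit-preserving functor $\Gamma\colon\E\to\Sh(\C)$, which is accessible if $\E$ is Grothendieck. As $U$ is faithful, the evident map $yX\to\Gamma UX$ is monic. Thus
$$HX=(yX,\;UX,\;yX\to\Gamma UX)$$
defines a finite-limit-preserving functor into the quasitopos of (T2).

A map $HX\to HY$ is a compatible pair $(yf,t)$. Evaluating the compatibility at $1_X$ gives $t=Uf$, so $H$ is fully faithful. Finally let $(X_i\to Z)$ be a $\Phi$-colimit, and consider a cocone from the $HX_i$ to $(P,I,P\rightarrowtail\Gamma I)$. It induces a unique map $UZ\to I$. The composite $yZ\to\Gamma UZ\to\Gamma I$ factorizes through $P$ on each member of the jointly epimorphic family $(yX_i\to yZ)$, and therefore factorizes through $P$, uniquely. So $H$ preserves the colimit.
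\endproof

\section{Bounded colimits}\label{sect:bounded}

Let $X$ be a $\Phi$-diagram with a cocone $(X_i\to Z)$. A \emph{zigzag} $w$ from $i$ to $j$ is a path in $\D$ which may traverse arrows in either direction. Iterated pullback gives the object $X_w$ of paths in the graph of elements which lie over $w$, and taking endpoints gives a map $X_w\to X_i\times_ZX_j$. For fixed $i$ and $j$, we call the finite family of these maps, with $w$ of length at most $k$, a \emph{$k$-zigzag family}.

\begin{lemma}\label{lemma:zigzag}
In a topos, if the cocone and all its $k$-zigzag families are jointly epimorphic, then the cocone is a colimit. If $\Phi$ is bounded by $k$, the converse holds.
\end{lemma}

\proof
Put $V=\sum_iX_i$. The colimit is the quotient of $V$ by the equivalence relation $\sim$ which the arrows of the diagram generate. Let $R_k\subseteq V\times V$ be the union of the images of the $X_w$ with $w$ of length at most $k$. Then $R_k$ is contained in $\sim$, which is contained in the kernel pair of $V\to Z$. The hypotheses say that $V\to Z$ is epimorphic with kernel pair $R_k$, and the first claim follows.

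If $\Phi$ is bounded by $k$, the inclusion $R_{k+1}\subseteq R_k$ is a finite set of coherent sequents true in every $\Set$-model of $\K$. By (T5) it holds in every topos. So $R_k$ is an equivalence relation, and is equal to $\sim$.
\endproof

\begin{theorem}\label{thm:bounded}
Let $\Phi$ be bounded by $k$, and let $\C$ be a small $\Phi$-category. Then $\C$ has a $\Phi$-embedding into
\begin{enumerate}[(i)]
\item a topos, just when its $\Phi$-colimits are stable and their $k$-zigzag families are stably effective-epimorphic;
\item a quasitopos, just when its $\Phi$-colimits are stable and their $k$-zigzag families are stably jointly epimorphic.
\end{enumerate}
In each case the target may be taken to be Grothendieck.
\end{theorem}

\proof
The conditions in (i) hold in a topos by Lemma~\ref{lemma:zigzag}, and are reflected by a $\Phi$-embedding. Those in (ii) are necessary by Theorem~\ref{thmC}, since faithful functors reflect jointly epimorphic families.

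Conversely, give $\C$ the topology generated by the pullbacks of the $\Phi$-colimit cocones and of their $k$-zigzag families. The canonical functor $\C\to\Sh(\C)$ preserves finite limits, and preserves $\Phi$-colimits by Lemma~\ref{lemma:zigzag}. In case (i) the representables are sheaves, so this functor is fully faithful. In case (ii) they are separated, so it is faithful, and Theorem~\ref{thmC} applies.
\endproof

For finite $\Phi$, each of these criteria is a single first-order sentence. In particular cases it can of course be shortened, as is done in \cite{GL} for pushouts along regular monomorphisms.

\section{Unbounded colimits}\label{sect:unbounded}

We begin with the device which extracts arithmetic from a colimit.

\begin{definition}
A \emph{gauge} in a $\Phi$-category consists of:
\begin{enumerate}[(i)]
\item an object $N$ with maps $0\colon1\to N$ and $s\colon N\to N$, and a preorder $\le$ on $N$ for which $s$ is monotone;
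\item a $\Phi$-diagram $X$ with maps $d_i\colon X_i\to N$, such that $d_jX_u\le sd_i$ and $d_i\le sd_jX_u$ for each $u\colon i\to j$ in $\D$;
\item points $x\colon1\to X_i$ and $y\colon1\to X_j$, for some $i$ and $j$, which have the same image in the colimit and satisfy $d_ix=0$.
\end{enumerate}
The \emph{length} of the gauge is $p=d_jy\colon1\to N$.
\end{definition}

Gauges are preserved by $\Phi$-functors. In $\Set$, two vertices $x$ and $y$ at distance $p$ in a graph of elements give a gauge of length $p$ on the usual natural numbers: let $d(v)$ be the minimum of $p$ and the distance from $x$ to $v$.

\begin{lemma}\label{lemma:gauge}
Given a gauge in a topos, let $N_0$ be the least subobject of $N$ containing $0$ and closed under $s$. Then $\exists n\in N_0.\;p\le n$ holds.
\end{lemma}

\proof
Put $B=\{a\in N\mid\exists n\in N_0.\;a\le n\}$. If $a\in B$ and $a'\le sa$, then $a'\in B$. By (ii), the maps $X_i\to\Omega$ classifying the subobjects $d_i^{-1}B$ therefore form a cocone. So they take the same value at $x$ and at $y$, and $0\in B$ gives $p\in B$.
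\endproof

Write $\HOA$ for classical higher-order arithmetic. This is the many-sorted first-order theory whose sorts are built from $N$ by products and power sets, with the Peano axioms, extensionality and full comprehension. Its theorems hold in any Boolean topos with a natural numbers object, and the sets and functions of any of its models form such a topos \cite{LS}. If $S$ is a finite set of its axioms and $u$ is an arithmetical sentence, then
\begin{equation}\label{eq:refl}
\HOA\vdash u\to\Con(S+u).
\end{equation}
Indeed $S$ mentions only finitely many sorts, and $\HOA$ can define satisfaction in the structure formed by those sorts and prove the soundness theorem for it.

We also use the finitely axiomatizable subsystem $\ACA$, which proves the completeness theorem for countable first-order theories \cite{Simpson}. For a model $M$ of $\ACA$, let $\C(M)$ be the category of sets of natural numbers in $M$ and functions in $M$ between them. It has finite limits and finite colimits, computed as usual, with equivalence classes represented by their least elements. Each first-order sentence $\sigma$ about categories translates into a sentence $\sigma^*$ of second-order arithmetic, true in $M$ just when $\sigma$ is true in $\C(M)$.

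\begin{theorem}\label{thm:godel}
Let $\Phi$ be finite and unbounded. Let $\sigma$ be a first-order sentence true in every small category which has finite limits, finite colimits, and a fully faithful exact functor into a topos. Then some countable category with finite limits and finite colimits satisfies $\sigma$, but has no faithful $\Phi$-functor into any quasitopos.
\end{theorem}

\proof
Fix an unbounded type $(\K,\D)$ in $\Phi$. For each $k$ there is a finite first-order theory describing a model of $\K$ with two vertices at distance exactly $k$ in its graph of elements. Let $u$ be the sentence saying that all these theories are consistent. It is true, and has the form $\forall a.\;h(a)=0$ with $h$ primitive recursive. By the completeness theorem, $\ACA+u$ proves that for every $k$ there is such a model carried by sets of natural numbers.

If $M$ is a model of $\HOA$, then $\C(M)$ has a fully faithful exact functor into the associated topos. Thus $\HOA$ proves $\sigma^*$. Choose a finite set $S$ of its axioms proving both $\sigma^*$ and $\ACA$. The theory $S+u$ is true, hence consistent. By the second incompleteness theorem it has a countable model $M$ containing a code $p$ for a proof of a contradiction from $S+u$. Then $\C(M)$ satisfies $\sigma$.

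Let $g(a)$ be $1$ if there is such a proof with code at most $a$, and $0$ otherwise. Since $M$ satisfies $u$, the category $\C(M)$ contains a gauge of length $p$ on the set $N$ of all numbers of $M$. It also contains the finitely many maps $N^r\to N$ used in the primitive recursive definitions of $g$ and $h$. These satisfy their defining equations, as well as
\begin{equation}\label{eq:horn}
h(a)=0\qquad\text{and}\qquad p\le a\;\Rightarrow\;g(a)=s0 .
\end{equation}
All of this is preserved by any $\Phi$-functor.

Suppose that $F$ is a faithful $\Phi$-functor from $\C(M)$ into a quasitopos, which by (T1) we may assume to be a topos. The equalizer of $0$ and $s0$ is $\emptyset$, so $F\emptyset$ is a proper subobject of $1$. By (T3) we obtain a $\Phi$-functor $G$ into a nondegenerate Boolean topos $\E$ with $G\emptyset=0$. Now $Gs$ is monic and disjoint from $G0$, so $N_0\subseteq GN$ is a natural numbers object by (T4). By induction in $\E$, using the defining equations, the images of our primitive recursive maps restrict to the corresponding primitive recursive maps on $N_0$.

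The first part of \eqref{eq:horn} now shows that $u$ holds in $\E$. The second part, with Lemma~\ref{lemma:gauge}, shows that $\exists n\in N_0.\;g(n)=1$ holds, so that $\E$ satisfies $\neg\Con(S+u)$. This contradicts \eqref{eq:refl}, since $\E$ is nondegenerate.
\endproof

\begin{theorem}\label{thmA}
For a finite set $\Phi$ of colimit types, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is bounded;
\item the small $\Phi$-categories with a $\Phi$-embedding into a topos are the models of a single first-order sentence;
\item the same holds for quasitoposes;
\item the small $\Phi$-categories with a $\Phi$-embedding into a Grothendieck topos are the models of a set of first-order sentences;
\item the same holds for Grothendieck quasitoposes;
\item every exactness condition for $\Phi$ which holds in $\Set$ holds in every topos;
\item the exactness conditions for $\Phi$ which hold in $\Set$ are recursively enumerable.
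\end{enumerate}
\end{theorem}

\proof
By Theorem~\ref{thm:bounded}, (i) implies (ii)--(v). By Theorem~\ref{thm:godel}, each of (ii) and (iii) implies (i).

Suppose that $\Phi$ is unbounded. Let $M_0$ be the standard model of second-order arithmetic, and $M$ an elementary extension with a nonstandard number $p$. Then $\C(M)$ is elementarily equivalent to $\C(M_0)$, which has a $\Phi$-embedding into $\Set$. Also $\C(M)$ contains a gauge of length $p$. Let $F$ be a $\Phi$-functor from $\C(M)$ to a Grothendieck topos. There $N_0$ is the union of the numerals $s^n0$, so by Lemma~\ref{lemma:gauge} the truth values of $p\le s^n0$ cover $1$. But each of these is $F\emptyset$. Thus $F$ identifies $0$ and $s0$, and is not faithful. Together with (T1), this shows that (iv) and (v) fail.

If (i) holds, then by Lemma~\ref{lemma:zigzag} an exactness condition is expressed, uniformly in all toposes, by an entailment between coherent sequents. So (vi) follows from (T5). The conditions which hold in every topos are recursively enumerable, being first-order consequences of the topos axioms, so (vi) implies (vii).

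Finally suppose again that $(\K,\D)\in\Phi$ is unbounded. For a Turing machine $e$, let $g_e(a)$ be $1$ if $e$ halts within $a$ steps and $0$ otherwise. For nodes $i,j$ of $\D$, form the following exactness condition. Its sketch describes a gauge with $x$ in $X_i$ and $y$ in $X_j$, maps satisfying the primitive recursive equations for $g_e$, and the implication $p\le a\Rightarrow g_e(a)=s0$. Its conclusion is $0=s0$. In a $\Set$-model, Lemma~\ref{lemma:gauge} gives $p\le s^n0$ for some $n$. If $e$ does not halt, the equations give $g_e(s^n0)=0$, and so the conclusion holds. If $e$ halts in $p$ steps, a gauge of length $p$ on the usual natural numbers refutes the condition for some $i,j$. So (vii) would make the non-halting machines recursively enumerable, which they are not.
\endproof

A finite limit sketch with a distinguished arrow $m$ defines a property of morphisms: that of being the value of $m$ in some model. Adjoining an arrow from the domain of $m$ to a new node gives the colimit type of pushouts along such morphisms.

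\begin{corollary}\label{thmB}
The equivalent conditions of Theorem~\ref{thmA} hold:
\begin{enumerate}[(i)]
\item for pushouts along morphisms with a stable property defined by a finite limit sketch, just when the property implies being a monomorphism;
\item for colimits of all diagrams on a finite category $J$, just when every span in $J$ can be completed to a commutative square;
\item for objects of orbits of actions of a finitely presented group, just when the group is finite.
\end{enumerate}
There is no algorithm to decide whether they hold for a given colimit type.
\end{corollary}

\proof
(i) Consider a span of functions $m\colon C\to A$ and $f\colon C\to B$. If $m$ is injective, each component of the graph of elements is either a single point of $A$ or lies within distance $2$ of a point of $B$. So the type is bounded if the property implies being a monomorphism. If it does not, then by the Yoneda lemma some function with the property has a fibre $F$ containing distinct elements $c$ and $c'$. By stability, the projection $m\colon\mathbb N\times F\to\mathbb N$ has the property. Let $f$ be the quotient map identifying each $(n,c')$ with $(n+1,c)$. The elements $0$ and $n$ of $\mathbb N$ are then at distance $4n$.

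(ii) If spans can be completed, then having a common image is an equivalence relation on the elements of a diagram, and components have diameter at most $2$. If the span $u\colon a\to b$, $v\colon a\to c$ cannot be completed, then the subfunctors $B$ and $C$ of $J(a,-)$ generated by $u$ and $v$ are disjoint. Take copies $R_0,R_1,\dots$ of $J(a,-)$, and glue $R_n$ to $R_{n+1}$ along $B$ for even $n$ and along $C$ for odd $n$. The result is connected. Each edge lies in some copy, and each element lies in at most two copies, which are consecutive. So the diameter is infinite.

(iii) Here $\D$ has one node and a loop for each generator. The components are quotients of the Cayley graph, which itself occurs, and which has finite diameter just when the group is finite. The last assertion follows, since finiteness of a finitely presented group is undecidable \cite{Rabin}.
\endproof

\section{Induction}\label{sect:ind}

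From now on $\Phi$ consists of initial objects, binary coproducts and coequalizers, so that the $\Phi$-functors are the exact ones.

We recall some facts about arithmetic universes from \cite{Maietti,Vickers}. They have a natural numbers object $N=\List(1)$, and interpret primitive recursive arithmetic and coherent logic, with induction over lists for arbitrary subobjects. Subobjects are also closed under universal quantification over the entries of a list, since $B\subseteq X$ gives $\List(B)\subseteq\List(X)$. Any pair $f,g\colon X\rightrightarrows Y$ has a coequalizer. Its kernel pair is the image of the object of \emph{zigzags} for $f$ and $g$, which is built from finite limits, coproducts and lists. By (T4), an exact functor from an arithmetic universe to a topos preserves $N$, and hence preserves primitive recursive functions and relations.

\begin{definition}
A primitive recursive binary relation $\prec$, given with its definition, is \emph{provably well-founded} if $\HOA$ proves that every inhabited subset of $N$ has a $\prec$-minimal element.

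An arithmetic universe satisfies \emph{induction along $\prec$} if the following holds. Suppose given a graph $\partial_0,\partial_1\colon E\rightrightarrows Y$, a map $r\colon Y\to N$ with $r\partial_1e\prec r\partial_0e$ for all $e\in E$, and a subobject $W\subseteq Y$ such that
\begin{enumerate}[(a)]
\item $\partial_1e\in W$ implies $\partial_0e\in W$;
\item $Y$ is the union of $W$ and the image of $\partial_0$.
\end{enumerate}
Then $W=Y$.
\end{definition}

The harder direction of the next result uses the search trees of $\omega$-logic, in the manner of \cite{Schutte,KL}.

\begin{proposition}\label{prop:ind}
A small arithmetic universe $\C$ satisfies all exactness conditions which hold in every topos if and only if it satisfies induction along every provably well-founded relation.
\end{proposition}

\proof
Suppose that $\C$ satisfies the exactness conditions, and take data as in the definition with $W\ne Y$. By Lemma~\ref{lemma:compact} and (T3), some exact functor to a Boolean topos keeps $W$ proper. In that topos, (a) and (b) say that every vertex outside $W$ is the source of an edge whose target is outside $W$. So the image under $r$ of the complement of $W$ has no $\prec$-minimal element. It is therefore empty, a contradiction.

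For the converse, fix an exactness condition which holds in every topos, and a model of its sketch in $\C$.

We first replace the sketch by a finite coherent theory. This has a sort for each node and a function symbol for each arrow. It has a further sort $N$ with $0$ and $s$, and axioms saying that $s$ is injective and avoids $0$. Commutativity conditions, limits, initial objects and coproducts are expressed by coherent axioms. For each coequalizer $q$ of a pair $f,g$ we add a relation symbol $R$, and axioms saying that $qf=qg$, that $q$ is surjective, and that
\begin{align*}
qy=qy'&\;\vdash\;\exists n.\;R(y,y',n)\\
R(y,y',0)&\;\vdash\;y=y'\\
R(y,y',sn)&\;\vdash\;\exists x.\;\bigl(fx=y\wedge R(gx,y',n)\bigr)\vee\bigl(gx=y\wedge R(fx,y',n)\bigr).
\end{align*}
Call a model an \emph{$\omega$-model} if $(N,0,s)$ is a natural numbers object. Our model in $\C$ extends to an $\omega$-model, with $R(y,y',n)$ meaning that $y$ and $y'$ are joined by a zigzag of length $n$. Conversely, induction on $n$ shows that any $\omega$-model in a topos is a model of the sketch.

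The conclusion of the condition amounts to at most two coherent sequents, which we treat separately. By adding defined relation symbols, we may suppose that the one at hand is $\theta(\vec v)\vdash\chi(\vec v)$ with $\theta$ and $\chi$ atomic. In the usual way we make the theory one-sorted and relational, with unary predicates for the sorts, and with equality as a relation symbol subject to the congruence axioms. We put each axiom in the form $\varphi\vdash\bigvee_k\exists\vec y.\,\psi_k$, where $\varphi$ and the $\psi_k$ are finite conjunctions of atoms. The carrier $M$ of our model in $\C$ is now the coproduct of the old sorts. The condition holds in the topos associated to any model of $\HOA$, so $\HOA$ proves:
\begin{quote}
$(*)$\quad every $\omega$-model carried by a set of natural numbers satisfies $\theta\vdash\chi$.
\end{quote}

Next we build a tree. Add a constant $\underline n$ for each natural number $n$, atomic axioms saying that $\underline0$ is zero and that $\underline{n+1}$ is the successor of $\underline n$, and the infinitary axiom $N(x)\vdash\bigvee_nx=\underline n$. An \emph{instance} of an axiom is obtained by substituting variables or constants for its free variables. Enumerate the instances primitive recursively, with each occurring infinitely often.

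Each node of the tree carries a finite list of variables, and a finite set of atoms in these variables and the constants. The root carries $\vec v$ and $\theta(\vec v)$. A node of height $t$ is \emph{active} if the $t$-th instance uses only its variables, and it carries every atom in the premiss of that instance. An active node has one child for each disjunct, obtained by adding the atoms of the disjunct, with new variables in place of the quantified ones. Any other node has a single child carrying the same data. We code nodes by numbers, recording their histories, so that all this is primitive recursive. Call a node \emph{closed} if it carries $\chi(\vec v)$, and write $\nu'\prec\nu$ when $\nu'$ is a child of a node $\nu$ which is not closed.

This relation is provably well-founded. For, arguing in $\HOA$, an inhabited set with no minimal element yields an infinite descending sequence, by taking least elements. This gives an infinite branch with no closed node. Take the variables of the branch and the constants, modulo the equations on the branch, and interpret the relation symbols by the atoms on the branch. Since every instance recurs, this structure satisfies all the axioms, and the added axioms make it an $\omega$-model. It satisfies $\theta(\vec v)$ but not $\chi(\vec v)$, contrary to $(*)$.

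Now work in $\C$, interpreting the constants by the inclusion $N\to M$. Let $Y\subseteq N\times\List(M)$ consist of the pairs $(\nu,a)$ in which $\nu$ is a node and $a$ is an assignment to its variables making each of its atoms true. This subobject exists, since there are finitely many relation symbols and we quantify only over a list of atoms. Put an edge from $(\nu,a)$ to $(\nu',a')$ when $\nu'\prec\nu$ and $a'$ extends $a$. Let $r(\nu,a)=\nu$, and let $W$ consist of those $(\nu,a)$ for which $\chi(\vec v)$ is true under $a$.

Condition (a) holds since edges do not change the values of $\vec v$. For (b), we divide into decidable cases. If $\nu$ is closed, then $(\nu,a)\in W$. If $\nu$ is neither closed nor active, there is an edge to its only child. If $\nu$ is active and not closed, the premiss of the relevant instance is true under $a$. Then some disjunct is true, with suitable witnesses. For the finitely many original axioms this is because $M$ is a model; for the new atomic axioms it is clear; and for the infinitary axiom we take $n$ to be the value of $x$. Appending the witnesses to $a$ gives an edge to the corresponding child.

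Induction along $\prec$ now gives $W=Y$. Restricting to the root, we find that $\theta\vdash\chi$ holds in $M$.
\endproof

The categories $\C(M)$ of Section~\ref{sect:unbounded} are arithmetic universes. So by Theorem~\ref{thm:godel}, no finite number of these induction principles implies all the rest.

\section{Embeddings}\label{sect:emb}

It remains to pass from a conservative functor to a full one. The idea is that a map defined in higher-order logic from the data of $\C$ can be computed from that data, and that the graph of a computable map already lies in $\C$. We begin with a criterion for preserving coequalizers.

\begin{lemma}\label{lemma:preserve}
Let $\C_1$ be a full subcategory of an arithmetic universe $\C$, closed under finite limits, finite coproducts and list objects. Let $F$ be a functor from $\C_1$ to a topos which preserves finite limits, finite coproducts and $N$. Then $F$ preserves list objects. If $F$ also sends the regular epimorphisms of $\C$ lying in $\C_1$ to epimorphisms, then it preserves the coequalizers of $\C$ lying in $\C_1$.
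\end{lemma}

\proof
We have $F\List(X)\cong1+FX\times F\List(X)$, and there is a length map from $F\List(X)$ to the natural numbers object. The canonical map $\List(FX)\to F\List(X)$ is monic since the constructors are injective and disjoint, and is epimorphic by induction on length.

Let $q$ be the coequalizer of $f$ and $g$, with kernel pair $K$, and let $P$ be the object of zigzags for $f$ and $g$. By the first part, $FP$ is the object of zigzags for $Ff$ and $Fg$. Since $FP\to FK$ is epimorphic, the kernel pair of the epimorphism $Fq$ is the equivalence relation generated by $Ff$ and $Fg$.
\endproof

The next proof combines three known constructions: the graph model of the $\lambda$-calculus \cite{Scott}, realizability over an arbitrary base topos relative to an external set of realizers \cite{HJP,Pitts,Stekelenburg}, and the gluing form of realizability with truth. The local operator in it is akin to that of Lifschitz realizability. For the last two, and for the facts about triposes used below, see \cite{vO}.

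\begin{proposition}\label{prop:real}
Let $U\colon\C\to\T$ be a conservative exact functor from a small arithmetic universe to a topos, and let $X_1,\dots,X_n$ be objects of $\C$. There are a full subcategory $\C_1$ of $\C$ containing them, a topos $\E$, a logical functor $\pi\colon\E\to\T$, and a functor $H\colon\C_1\to\E$, such that:
\begin{enumerate}[(i)]
\item $\pi H$ is the restriction of $U$;
\item $H$ preserves the finite limits and the $\Phi$-colimits of $\C$ which lie in $\C_1$;
\item for every $h\colon HX\to HY$ there is an $f\colon X\to Y$ with $\pi h=Uf$.
\end{enumerate}
\end{proposition}

\proof
By Lemma~\ref{lemma:preserve}, $U$ preserves list objects. Put $L=\List(X_1+\dots+X_n+N)$. There is a monomorphism $\List(L)\to L$, given by prefixing each entry with its length and concatenating. Let $\C_1$ consist of the objects admitting a monomorphism into $L$. Since $L\times L$ and $L+L$ embed in $\List(L)$, it is closed under finite limits, finite coproducts and list objects. Choose a monomorphism $x\mapsto\code x$ into $L$ for each object of $\C_1$. We now work in the internal logic of $\T$, usually omitting $U$, and write $A$ for the power object of $L$.

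\medskip\noindent\emph{Computable maps.}
Call a subobject of $UY$ \emph{enumerable} if it is the image under $U$ of a subobject of $Y$. A \emph{positive formula} is one built from enumerable predicates and formulas $t\in a$, where $a$ is a variable of type $A$ and $t$ is a term formed from maps of $\C$. The operations allowed are $\wedge$, $\vee$, existential quantification over objects of $\C$, and universal quantification over the entries of a list. A positive formula without variables of type $A$ defines an enumerable subobject, since $U$ is exact and preserves lists.

Write $|l|$ for the set of entries of a list $l$. A positive formula $\varphi(a)$ is monotone in $a$, and satisfies
\begin{equation}\label{eq:cont}
\varphi(a)\iff\exists l\in\List(L).\;|l|\subseteq a\wedge\varphi(|l|).
\end{equation}
This follows by induction on $\varphi$. For conjunction and for universal quantification over a list, one concatenates the witnesses, using induction on that list in the second case.

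Say that $F\colon A^m\to A$ is \emph{computable} if $z\in F(a_1,\dots,a_m)$ is defined by a positive formula. Computable maps are closed under composition, and include the application
$$a\cdot b=\{z\mid\exists l\in\List(L).\;|l|\subseteq b\wedge\code{l,z}\in a\}.$$
Let $A_\#$ be the set of global elements of $A$ which name enumerable subobjects; it is closed under application. If $F$ is computable, then
$$e=\bigl\{\code{l_1,\code{l_2,\dots\code{l_m,z}\dots}}\bigm|z\in F(|l_1|,\dots,|l_m|)\bigr\}$$
lies in $A_\#$, and $e\cdot a_1\cdots a_m=F(a_1,\dots,a_m)$ by \eqref{eq:cont}. In particular $A$ is a total combinatory algebra whose combinators $\mathsf k$ and $\mathsf s$ lie in $A_\#$. So $A_\#$ contains a fixed-point combinator, and combinators for a pairing $[a,b]$ and its projections.

We also have definition by cases. Given disjoint enumerable $B_1,B_2\subseteq L$ and computable $F_1,F_2$, the formula
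$$\textstyle\bigvee_{k=1,2}\;(\exists l.\;l\in a\wedge l\in B_k)\wedge z\in F_k(a,\dots)$$
defines a computable map which agrees with $F_k$ when $a=\{l\}$ and $l\in B_k$.

\medskip\noindent\emph{Realizability.}
There is a tripos over $\T$ in which a predicate on $I$ is a map from $I$ to the power object of $A$. Here $\rho\le\rho'$ when some $e\in A_\#$ satisfies $\forall i\,\forall a\in\rho(i).\;e\cdot a\in\rho'(i)$. Meets are given by pairing, joins by tagging, and the quantifiers by unions and intersections. Let $\R_0$ be the associated topos and $\nabla\colon\T\to\R_0$ the constant objects functor. Then $\nabla$ preserves finite limits, and subobjects of $\nabla I$ correspond to predicates on $I$, compatibly with the logical operations.

For $X$ in $\C_1$, let $GX\subseteq\nabla UX$ be given by the predicate $\varepsilon_X(x)=\{\{\code x\}\}$. For $f\colon X\to Y$, the computable map $a\mapsto\{\code{fx}\mid\code x\in a\}$ shows that $\nabla Uf$ restricts to a map $GX\to GY$. So $G$ is a functor. It preserves the terminal object, whose one realizer lies in $A_\#$. It preserves pullbacks, since $\{\code{x,y}\}$ can be computed from $\{\code x\}$ and $\{\code y\}$. It preserves the initial object, since $\nabla0$ has only one subobject. By cases, from $\{\code z\}$ with $z\in X+Y$ we can compute a tag for the summand together with the realizer of $z$ in that summand. So $G(X+Y)$ is the union of the disjoint subobjects $GX$ and $GY$, and $G$ preserves finite coproducts.

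In particular $GN\cong1+GN$. Suppose that a subobject of $GN$, given by a predicate $\rho$, contains $0$ and is closed under $s$, as witnessed by $a,b\in A_\#$. Using cases and the fixed-point combinator, we find $r\in A_\#$ with
$$r\cdot\{\code0\}=a,\qquad r\cdot\{\code{sn}\}=b\cdot(r\cdot\{\code n\}).$$
By induction in $\T$ we have $r\cdot\{\code n\}\in\rho(n)$ for all $n$, so the subobject is the whole of $GN$. By (T4), $GN$ is a natural numbers object.

\medskip\noindent\emph{A local operator.}
The functor $G$ need not preserve regular epimorphisms, since we can compute a fibre but cannot choose an element of it. We repair this as follows. For $p\subseteq A$, let $j(p)$ consist of the elements of $A$ whose projections $I$ and $r$ satisfy
$$I\text{ is inhabited, and }r\cdot\{l\}\in p\text{ for all }l\in I.$$
We write such an element as $[I,r]$. If $e$ maps $p$ into $q$, then $[I,r]\mapsto[I,\lambda x.\,e\cdot(r\cdot x)]$ maps $j(p)$ into $j(q)$. The map $a\mapsto[L,\mathsf k\cdot a]$ sends $p$ into $j(p)$. Given $[I,r]\in j(j(p))$, let $I_l$ and $r_l$ be the projections of $r\cdot\{l\}$, and put
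$$I'=\{\code{l,l'}\mid l\in I,\;l'\in I_l\},\qquad
r'\cdot b=\{z\mid\exists l,l'.\;\code{l,l'}\in b\wedge z\in r_l\cdot\{l'\}\}.$$
The right side of the second equation is computable in $r$ and $b$, so such an $r'$ can be computed from $r$; and $[I',r']\in j(p)$. All three operations are computable and independent of $p$ and $q$. Hence $j$ defines a local operator on $\R_0$, whose closure operation on predicates is composition with $j$. Let $\sh\colon\R_0\to\R$ be the sheafification.

Let $q\colon X\to Y$ be a regular epimorphism of $\C$ lying in $\C_1$. The computable map
$$b\mapsto\bigl[\{\code x\mid\code{qx}\in b\},\;\lambda a.\,a\bigr]$$
sends $\{\code y\}$ into $j\bigl(\bigcup_{qx=y}\varepsilon_X(x)\bigr)$, since $Uq$ is epimorphic. So $Gq$ has dense image, and $\sh Gq$ is an epimorphism. As $\sh$ is exact, Lemma~\ref{lemma:preserve} shows that $\sh G$ preserves all the limits and colimits in (ii).

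\medskip\noindent\emph{Gluing.}
Let $\E=\Gl(\sh\nabla)$, with projection $\pi\colon\E\to\T$, and put
$$HX=(\sh GX,\;UX,\;\sh GX\to\sh\nabla UX).$$
Then (i) is clear, and (ii) follows from (T2). For (iii), let $h\colon HX\to HY$ and $t=\pi h$. Since $\sh\nabla t$ maps $\sh GX$ into $\sh GY$, the subobject $GX$ lies in the closure of the inverse image of $GY$ under $\nabla t$. So some $e\in A_\#$ satisfies $e\cdot\{\code x\}\in j(\varepsilon_Y(tx))$ for all $x$. Let $I_x$ and $r_x$ be the projections of $e\cdot\{\code x\}$. Then $I_x$ is inhabited, and $r_x\cdot\{l\}=\{\code{tx}\}$ for every $l\in I_x$. Therefore
$$tx=y\iff\exists l.\;l\in I_x\wedge\code y\in r_x\cdot\{l\}.$$
The right side is a positive formula with no variables of type $A$. So the graph of $t$ is $UB$ for some $B\subseteq X\times Y$. The projection $B\to X$ is inverted by $U$, hence is invertible, and $B$ is the graph of the required map $f$.
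\endproof

\begin{theorem}\label{thmD}
For a small arithmetic universe $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ has a fully faithful exact functor into a topos;
\item $\C$ satisfies all exactness conditions which hold in every topos;
\item $\C$ satisfies induction along every provably well-founded relation.
\end{enumerate}
\end{theorem}

\proof
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Proposition~\ref{prop:ind}. Suppose that (ii) holds. Consider the intuitionistic higher-order theory with a type for each object of $\C$ and a function symbol for each morphism, whose axioms say that these form a functor preserving finite limits and $\Phi$-colimits. Let $\T$ be the topos generated by this theory \cite{LS}, and $U\colon\C\to\T$ the resulting exact functor. Every exact functor from $\C$ to a topos factorizes through $U$ up to isomorphism. So $U$ is conservative by Lemma~\ref{lemma:compact}, and in particular faithful.

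A map $t\colon UX\to UY$ is given by a formula $\varphi(x,y)$ which is provably functional. Only finitely many axioms are used in the proof. Apply Proposition~\ref{prop:real} to $X$, $Y$, and the finitely many objects mentioned in $\varphi$ or in that proof. Then $H$ is a model of the axioms used, so $\varphi$ defines a map $h\colon HX\to HY$ in $\E$. Since $\pi$ is logical and $\pi H=U$, the map $\pi h$ is defined in $\T$ by the same formula, and so equals $t$. Thus $t=Uf$ for some $f$, and $U$ is full.
\endproof

We end by showing that the list objects cannot simply be omitted.

\begin{example}\label{ex:poly}
Let $\C$ be the category whose objects are sequences $(X_n)$ of finite ordinals, and whose morphisms are sequences of functions, where in both cases the $n$-th term can be tabulated in time polynomial in $n$. It has pointwise finite limits and colimits, and its inclusion in $\Set^{\mathbb N}$ is conservative. So it satisfies every exactness condition which holds in $\Set$.

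Suppose that $F\colon\C\to\E$ is a fully faithful exact functor into a topos. Let $X_n=\{0,\dots,n\}$, with its order and with the successor map $s$ fixing $n$. Then $FX$ is a decidable total order with least and greatest elements, and the coequalizer of $Fs$ and the identity is terminal. The initial segment ending at $x$ is Kuratowski-finite just when the one ending at $sx$ is. So all initial segments are Kuratowski-finite, including $FX$ itself. The decidable Kuratowski-finite objects of $\E$ form a Boolean topos, with power objects $2^{(-)}$ \cite{AL}. Hence every higher-order sentence about total orders has a truth value $1\to2$ at $FX$. By fullness this comes from a set of numbers decidable in time polynomial in $n$.

Let $V_n$ be the subterminal object of $\C$ supported at $n$. Then $FV_n$ is nonzero, and over it $FX$ becomes the constant order $\{0,\dots,n\}$. So our set consists exactly of those $n$ for which the sentence is true in $\{0,\dots,n\}$. But a computation of length $2^n$ can be described by relations on $2^{X_n}$, so every set decidable in time $2^n$ arises in this way. By the time hierarchy theorem, not all of these are decidable in polynomial time. Thus there is no such $F$.
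\end{example}

\end{document}
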